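\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\def\BM{\mathbf{B}}
\def\mm{\mathfrak{m}}

\title[Walks in a permeable quadrant]{Walks in a permeable quadrant:\\ criteria for D-finiteness and the planar arcsine law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generating function of walks confined to the quarter plane is D-finite for some step sets and not for others. We allow the walk to leave the quadrant and record the time it spends outside. We prove that the resulting series is never D-finite, for any non-singular step set and with no bound on the size of the steps. We then study the time spent in a quadrant by planar Brownian motion, whose law was asked for by Bingham and Doney in 1988. We give a convergent expansion of its density at one end of the support, and prove that this density satisfies no algebraic equation with D-finite coefficients. Finally, we determine which linear combinations of the four quadrant times have P-recursive moments.
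\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection*{Walks in a permeable quadrant}
Fix a finite set $\mathcal S\subset\Z^2$ of steps, of any size, with positive weights $d_{i,j}$ adding up to $1$. We always assume that $\mathcal S$ is non-singular, that is, not contained in a closed half-plane bounded by a line through the origin. Let $P_n=(X_n,Y_n)$ be the associated random walk started at $(0,0)$, and let $O_n$ be the number of indices $1\leq m\leq n$ such that $P_m\notin\N^2$. We study the series
\begin{align*}
Q(x,y,t,w)&=\sum_{n\geq0}t^n\,\E\bigl[w^{O_n}x^{X_n}y^{Y_n}\one_{P_n\in\N^2}\bigr],\\
Z(t,w)&=\sum_{n\geq0}t^n\,\E\bigl[w^{O_n}\bigr].
\end{align*}
At $w=0$ these are the usual generating functions of quadrant walks. At $w=1$ the path is unconstrained.

A function is \emph{D-finite in a variable} if it satisfies a non-trivial linear differential equation in that variable, with coefficients polynomial in all the variables. It is \emph{D-finite} if this holds for each variable. A series in one variable is D-finite exactly when its coefficients are P-recursive \cite{Sta}.

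\subsection*{Classification of walk models, and occupation times}
For $w=0$ and steps in $\{0,\pm1\}^2$, the nature of $Q$ is governed by the group of the walk. After the work of \cite{BMM,KR,BRS} on unweighted models, Dreyfus, Elvey Price and Raschel \cite{DER} proved that a weighted model has a D-finite series if and only if its group is finite; see also Hardouin \cite{Har}. Other cones are treated in \cite{EP}. Large steps \cite{BBMM} and weights on the axes \cite{Bon} have been studied for particular families of models.

In dimension one, the extra variable $w$ costs nothing. The analogues of $Q$ and $Z$ are algebraic for every finite step set, by the Wiener--Hopf factorization \cite{Spi}. In the scaling limit one finds L\'evy's arcsine law \cite{Lev} for the time spent by Brownian motion on a half-line.

Bingham and Doney \cite{BD} asked for the two-dimensional analogue: what is the law of the time spent by planar Brownian motion in a quadrant? Meyre and Werner \cite{MW} estimated the probability that this time is small, and Desbois \cite{Des} computed its moments up to order four. Ernst and Shepp \cite{ES} considered the union of two opposite quadrants. The underlying partial differential equation also describes diffraction by a penetrable right-angled wedge \cite{KA}. To our knowledge, no closed form has been found for these laws, and none has been ruled out.

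\subsection*{Main results}
Our first result shows that the dichotomy of \cite{DER} disappears once the boundary is permeable.

\begin{thm}\label{thm:all}
For every non-singular step set, the series $Q(x,y,t,w)$ is not D-finite. More precisely, it cannot be D-finite in both $x$ and $y$. The same is true of the series in $x,y,t$ obtained by fixing $w\in\C$ outside a countable set.
\end{thm}

Theorem~\ref{thm:all} is proved in Section~\ref{sec:all}. It uses the variables marking the endpoint, which are absent from the problem of Bingham and Doney. For that problem, let $O$ be the time spent outside the positive quadrant during $[0,1]$ by a standard planar Brownian motion started at the origin. The quadrant time is $1-O$. Put
\[
S(\eps)=\E\bigl[(\eps+O)^{-1}\bigr].
\]

\begin{thm}\label{thm:BD}
The following statements hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item On some interval $[0,\delta)$, the law of $O$ has a density given by a convergent series
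\[
\rho(\lambda)=\sum_{j\geq0}\lambda^jR_j(\log\lambda),
\]
where $R_j$ is a polynomial of degree at most $j/2$. The leading term of $R_{2n}(L)$ is $(n+1)C(-C'L)^n$, with positive constants $C,C'$ given by \eqref{eq:constants}.
\item Neither $S$ nor $\rho$ is a root of a non-zero polynomial whose coefficients are D-finite functions.
\end{enumerate}
\end{thm}

Thus the law cannot be obtained by algebraic operations, including division, from hypergeometric functions, elliptic integrals, polylogarithms or any other D-finite functions of its variable. Part (i) gives in particular $\mathbb P(O<\lambda)\sim C\lambda$ as $\lambda\to0$. Theorem~\ref{thm:BD} is proved in Section~\ref{sec:BD}.

The next result identifies exactly which quadrant functionals remain within the D-finite class. For $\sigma\in\{+,-\}^2$, let $T_\sigma$ be the time spent during $[0,1]$ in the quadrant with signs $\sigma$.

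\begin{thm}\label{thm:crit}
Let $c\in\R^4$. The moments of $T_c=\sum_\sigma c_\sigma T_\sigma$ form a P-recursive sequence if and only if
\begin{equation}\label{eq:additive}
c_{++}+c_{--}=c_{+-}+c_{-+}.
\end{equation}
\end{thm}

Condition \eqref{eq:additive} says that $T_c$ is an affine combination of the two independent arcsine variables attached to the coordinates. It fails for one quadrant \cite{BD} and for two opposite quadrants \cite{ES}. Returning to walks, we obtain the following statement on the length series.

\begin{thm}\label{thm:length}
The following statements hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item There is a countable set $\mathcal E\subset(-1,1)$, not containing $0$, with the following property. If the steps are centred and the correlation of their two coordinates is not in $\mathcal E$, then $t\mapsto Z(t,w)$ is D-finite for at most countably many $w$.
\item For the simple walk, $t\mapsto Z(t,w)$ is D-finite for no $w\in(0,1)$.
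\end{enumerate}
\end{thm}

For the simple walk, $Z(t,0)$ and $Z(t,1)$ are both D-finite. Theorems~\ref{thm:crit} and~\ref{thm:length} are proved in Section~\ref{sec:crit}.

These results have limits. We do not prove differential transcendence, and we do not know whether $\mathcal E$ can be taken empty. Theorem~\ref{thm:all} says nothing about the single value $w=0$, so it does not classify confined walks with large steps.

Let us describe the proofs. The obstruction to D-finiteness is an expansion containing unbounded powers of a logarithm, in the spirit of \cite{FGS}. For Theorem~\ref{thm:all} it comes from an expansion at the apex of the kind introduced by Kondrat'ev \cite{Kon}. The other results rest on the identity
\begin{equation}\label{eq:idea}
\one_{\{x<0\text{ or }y<0\}}=\one_{\{x<0\}}+\one_{\{y<0\}}-\one_{\{x<0,\;y<0\}}.
\end{equation}
The first two terms define a solvable product model. The last one has a fixed sign, and is supported where the low-energy solutions of the product model decay exponentially. A Birman--Schwinger argument then gives an expansion of the type familiar in two-dimensional threshold scattering \cite{BGD}, and positivity prevents its coefficients from vanishing. One technical statement, Theorem~\ref{thm:tech}, covers all our cases. For Theorem~\ref{thm:BD}\,(ii) we also borrow the use of complex exponentials at a corner from \cite{BPS}, and the flat limit of smooth kernels from \cite{BU}. We prove the versions of these two tools that we need.

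\section{Preliminary results on D-finite series}

\subsection*{Powers of logarithms}
\begin{lem}\label{lem:log}
Let $Y=\sum_{j\geq j_0}\eps^jY_j(\log\eps)$, where the $Y_j$ are polynomials. If $Y$ is a formal solution of a non-trivial linear differential equation with polynomial coefficients, then the degrees of the $Y_j$ are bounded.
\end{lem}

\begin{proof}
Write the operator as $\eps^m\bigl(I_0(\vartheta)+\eps I_1(\vartheta)+\cdots\bigr)$, with $\vartheta=\eps\frac{d}{d\eps}$ and $I_0\neq0$. The first non-zero term of a formal solution is annihilated by $I_0(\vartheta)$. Hence the formal solutions of the above shape form a space of finite dimension. This space is stable under the derivation $\partial$ with respect to $\log\eps$ alone. Therefore $\partial^dp(\partial)Y=0$ for some $d\geq0$ and some polynomial $p$ with $p(0)\neq0$. As $p(\partial)$ is injective on polynomials, $\partial^dY=0$.
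\end{proof}

The lemma applies to any function with such an asymptotic expansion, provided the expansion can be differentiated term by term.

\subsection*{Parameters}
\begin{lem}\label{lem:param}
Let $F_w$ be a formal power series whose coefficients are holomorphic in $w$ on a connected open set $U$. Suppose that $F_w$ is D-finite in a given variable for uncountably many $w$. Then this holds for every $w\in U$. If the coefficients are polynomials in $w$, the differential equation can be chosen polynomial in $w$.
\end{lem}

\begin{proof}
Fix bounds on the order and on the degrees. The existence of an equation within these bounds means that a certain matrix has a non-zero kernel. This matrix has finitely many columns, and its entries are linear in the coefficients of $F_w$. For some choice of bounds, all its maximal minors vanish at uncountably many $w$, hence identically.
\end{proof}

\subsection*{Scaling limits}
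Assume that the steps are centred. Let $\BM_s$ be the Brownian motion with the same covariance, and let $O(s)$ be the time it spends outside $\R_+^2$ up to time $s$. Define
\begin{align*}
\Gamma(\xi,\eta,\lambda,\mu)&=\int_0^\infty\E\bigl[e^{-\lambda s-\mu O(s)-(\xi,\eta)\cdot\BM_s}\one_{\BM_s\in\R_+^2}\bigr]\,ds,\\
\Theta(\lambda,\mu)&=\int_0^\infty\E\bigl[e^{-\lambda s-\mu O(s)}\bigr]\,ds=\E\bigl[(\lambda+\mu O(1))^{-1}\bigr].
\end{align*}
The last equality follows from Brownian scaling.

\begin{lem}\label{lem:scaling}
If $Q$ is D-finite in $x$ and in $y$, then $\Gamma$ is annihilated by a non-zero operator $\sum_jp_j(\xi,\eta,\lambda,\mu)(\xi\partial_\xi+\eta\partial_\eta)^j$ with polynomial coefficients. If $Z$ is D-finite in $t$, then $\Theta$ is D-finite in $\lambda$.
\end{lem}

\begin{proof}
Put $x=1-h\xi$, $y=1-h\eta$, $t=1-h^2\lambda$ and $w=1-h^2\mu$, where the new variables range over a compact set on which their real parts are positive. For small $h>0$ we have $|x|,|y|,|w|\leq1$ and $|t|\leq1-ch^2$ for some $c>0$. Write the sums over $n$ as integrals over $s=nh^2$. The axes have zero Lebesgue measure, so Donsker's theorem and dominated convergence give $h^2Q\to\Gamma$ and $h^2Z\to\Theta$. By Vitali's theorem, the convergence is locally uniform and extends to all derivatives.

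If $Q$ is D-finite in $x$ and $y$, its partial derivatives in $x,y$ span a finite-dimensional space over $\C(x,y,t,w)$. So $Q$ satisfies a linear equation with respect to
\[
(x-1)\partial_x+(y-1)\partial_y=\xi\partial_\xi+\eta\partial_\eta.
\]
Express this equation in the new variables, divide by the largest power of $h$ dividing all its coefficients, and let $h\to0$. The same argument applies to $Z$, with $\partial_t=-h^{-2}\partial_\lambda$.
\end{proof}

\section{Arbitrary step sets: logarithms at the apex}\label{sec:all}

\subsection{Reduction to a wedge}
Since $\mathcal S$ is non-singular, $\sum d_{i,j}x^iy^j$ has a critical point $(x_0,y_0)$ with positive coordinates. Replacing $d_{i,j}$ by $d_{i,j}x_0^iy_0^j$ and normalizing only rescales the variables $x,y,t$ in $Q$. We may therefore assume that the steps are centred.

After a linear change of coordinates, $\BM$ has generator $\Delta$. In polar coordinates $(r,\theta)$, the quadrant becomes a wedge $\mathcal W=\{|\theta|\leq\alpha/2\}$ with $0<\alpha<\pi$. Fix $\lambda,\mu>0$ and let $V=\lambda+\mu\one_{\mathcal W^c}$, which depends only on $\theta$. By the Feynman--Kac formula,
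\begin{equation}\label{eq:Gamma}
\Gamma(\xi,\eta,\lambda,\mu)=\int_{\mathcal W}G(z)e^{-\ell(z)}\,dz,\qquad (V-\Delta)G=\delta_0.
\end{equation}
Here $\ell$ is the linear form $(\xi,\eta)$ in the new coordinates. The Green function $G$ is non-negative and bounded by that of $\lambda-\Delta$. So it is integrable, and $G=O(|\log r|)$ at the origin.

\subsection{Expansion of the Green function}
\begin{lem}\label{lem:apex}
There are polynomials $G_j(\theta,L)$ in $L$, with coefficients bounded in $\theta$, such that for every $M$
\[
G=\sum_{j=0}^Mr^jG_j(\theta,\log r)+O(r^{M+1/2})\qquad(r\to0).
\]
The leading term of $G_{2n}$ is $c_n\cos(2n\theta)L^{n+1}$, with $c_n\neq0$.
\end{lem}

\begin{proof}
We use a standard fact. If a distribution $R$ satisfies $\Delta R=O(r^m)$ near $0$, with $m>-2$ not an integer, then $R$ is a harmonic polynomial plus $O(r^{m+2})$. One proves it by convolving $\Delta R$ with the Newtonian kernel minus its Taylor polynomial of degree $\lfloor m+2\rfloor$.

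Applied to $G+\frac1{2\pi}\log r$ with $m=-\frac12$, this gives the expansion for $M=1$, with $G_0=-\frac{L}{2\pi}+\text{const}$.

For $j\geq2$, the equation $\Delta(r^jG_j)=Vr^{j-2}G_{j-2}$ reads
\begin{equation}\label{eq:rec}
\bigl((j+\partial_L)^2+\partial_\theta^2\bigr)G_j=VG_{j-2}.
\end{equation}
We solve it among polynomials in $L$ with coefficients in the Sobolev space $H^2$ of the circle. On the orthogonal complement of $e^{\pm ij\theta}$, the operator $j^2+\partial_\theta^2$ is invertible. So is the operator in \eqref{eq:rec}, since $\partial_L$ is nilpotent. On the span of $e^{\pm ij\theta}$, the operator is $\partial_L(2j+\partial_L)$. Hence, if $G_{j-2}$ has degree $d$, there is a solution of degree at most $d+1$. Its coefficient of $L^{d+1}$ is the projection on $e^{\pm ij\theta}$ of the leading coefficient of $VG_{j-2}$, divided by $2j(d+1)$.

Suppose that the expansion holds to order $M\geq1$, and choose solutions $G_{M+1},G_{M+2}$ of \eqref{eq:rec}. Then $R=G-\sum_{j\leq M+2}r^jG_j$ and $\Delta R$ are both $O(r^{M+1/2})$. So $R$ is $O(r^{M+5/2})$ up to harmonic terms of degrees $M+1$ and $M+2$, which we absorb into $G_{M+1}$ and $G_{M+2}$. This proves the expansion.

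As $V=\lambda+\mu-\mu\one_{\mathcal W}$ is even in $\theta$, the leading coefficients have the announced form, with $c_0=-\frac1{2\pi}$ and
\[
c_n=-\frac{\mu\,c_{n-1}}{8\pi n(n+1)}\Bigl(\sin\alpha+\frac{\sin((2n-1)\alpha)}{2n-1}\Bigr).
\]
The bracket is $2\sin\alpha$ for $n=1$. It is also positive for $n\geq2$, because $|\sin m\alpha|<m\sin\alpha$ when $m\geq2$.
\end{proof}

\subsection{A proof of Theorem~\ref{thm:all}}
Take $\xi,\eta>0$, so that $\ell$ is bounded below on $\mathcal W$ by a positive multiple of $r$. Insert Lemma~\ref{lem:apex} in \eqref{eq:Gamma} and rescale $z$. As $\eps\to0^+$ we obtain
\[
\Gamma(\xi/\eps,\eta/\eps,\lambda,\mu)\sim\sum_{j\geq0}\eps^{j+2}\int_{\mathcal W}r^jG_j(\theta,\log\eps+\log r)\,e^{-\ell(z)}\,dz.
\]
This holds for $\eps$ in a complex sector, so it can be differentiated. The coefficient of $\eps^{2n+2}(\log\eps)^{n+1}$ is
\[
c_n\int_{\mathcal W}r^{2n}\cos(2n\theta)\,e^{-\ell(z)}\,dz.
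\]
By injectivity of the Laplace transform, the integral is a non-zero analytic function of $(\xi,\eta)$. So for almost every $(\xi,\eta,\lambda,\mu)$ all these coefficients are non-zero. By Lemma~\ref{lem:log}, the function of $\eps$ above is then not D-finite.

If $Q$ were D-finite in $x$ and $y$, Lemma~\ref{lem:scaling} would make that function D-finite for almost every $(\xi,\eta,\lambda,\mu)$. This is a contradiction. The statement for fixed $w$ follows from Lemma~\ref{lem:param}. \qed

\section{Perturbed product models at a threshold}\label{sec:tech}

From now on $x,y$ denote space coordinates, and $\Omega=(-\infty,0]^2$.

\subsection{Convolution of two square-root singularities}
Let $\nu=\pm\frac12$. We say that a function $r$ with values in a Banach space has \emph{type $\nu$} if, for some $\delta>0$:
\begin{itemize}
\item it is holomorphic on $\{\Re\zeta>-\delta\}\setminus(-\delta,0]$, and is $O(1/|\zeta|)$ at infinity there;
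\item for $|\zeta|<\delta$ we have $r(\zeta)=r_0(\zeta)+\zeta^\nu r_1(\zeta)$, with $r_0,r_1$ holomorphic.
\end{itemize}
Given two such functions and a bounded bilinear product $\otimes$, we put for $\eps>0$
\[
(r*r')(\eps)=\frac1{2\pi i}\int_{\Re\zeta=\eps/2}r(\zeta)\otimes r'(\eps-\zeta)\,d\zeta.
\]
By Parseval's formula, if $r,r'$ are the Laplace transforms of two bounded functions of time, then $r*r'$ is the Laplace transform of their product.

\begin{lem}\label{lem:conv}
If $r$ and $r'$ have type $\nu$, then for small $\eps>0$
\[
(r*r')(\eps)=H(\eps)-\frac{\eps^{2\nu+1}\log\eps}{\pi^2}\int_0^1\bigl(s(1-s)\bigr)^\nu\,r_1(s\eps)\otimes r'_1((1-s)\eps)\,ds,
\]
where $H$ is holomorphic at $0$. If the data depend holomorphically on a parameter, with locally uniform bounds, then so does $H$.
\end{lem}

\begin{proof}
Write $\equiv$ for equality up to a function holomorphic at $\eps=0$. The jump of $r$ across the cut is
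\[
\varrho(\lambda)=\frac{r(-\lambda-i0)-r(-\lambda+i0)}{2\pi i}=-\frac{\sin\pi\nu}{\pi}\lambda^\nu r_1(-\lambda).
\]
Define $\varrho'$ in the same way from $r'$. Moving the line of integration to $\Re\zeta=-\delta/2$ gives
\[
(r*r')(\eps)\equiv\int_0^{\delta/2}\varrho(\lambda)\otimes r'(\eps+\lambda)\,d\lambda.
\]
The difference $r'(\zeta)-\int_0^{\delta/2}\varrho'(\lambda')(\zeta+\lambda')^{-1}d\lambda'$ has no jump on $(-\delta/2,0)$ and is $O(|\zeta|^{-1/2})$ at $0$. So it is holomorphic for $\Re\zeta>-\delta/2$. Hence
\[
(r*r')(\eps)\equiv\iint_{\lambda+\lambda'\leq\delta/2}\frac{\varrho(\lambda)\otimes\varrho'(\lambda')}{\eps+\lambda+\lambda'}\,d\lambda\,d\lambda'=\int_0^{\delta/2}\frac{\Sigma(u)}{\eps+u}\,du,
\]
where we have set $\lambda=su$, $\lambda'=(1-s)u$ and
\[
\Sigma(u)=\frac{u^{2\nu+1}}{\pi^2}\int_0^1\bigl(s(1-s)\bigr)^\nu\,r_1(-su)\otimes r_1'(-(1-s)u)\,ds.
\]
Since $2\nu+1\in\{0,2\}$, the function $\Sigma$ is holomorphic. Subtracting $\Sigma(-\eps)$ from the numerator shows that the last integral over $u$ is $\equiv-\Sigma(-\eps)\log\eps$. Each step preserves holomorphic dependence on a parameter.
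\end{proof}

\subsection{The perturbation series}
Fix $\gamma\geq0$. On $(-\infty,0]$ we use the following norms for everywhere defined measurable functions and kernels:
\[
\|f\|=\sup_xe^{-\gamma x}|f(x)|,\qquad\|k\|=\sup_xe^{-\gamma x}\int_{-\infty}^0|k(x,x')|e^{\gamma x'}dx'.
\]
On $\Omega$ we use the same norms with the weight $e^{\gamma(x+y)}$. On the lattice, integrals are replaced by sums. Kernels act boundedly on functions, the norms are multiplicative under tensor products, and evaluation at the origin is continuous.

\begin{thm}\label{thm:tech}
Let $A(\eps),B(\eps)$ be kernels on $\Omega$, and let $f_0(\eps),f_1(\eps)$ be functions on $\Omega$, all holomorphic at $\eps=0$. Assume that:
\begin{enumerate}[label={\rm(\roman*)}]
\item $A(0)\geq0$ and $\|A(0)\|<1$;
\item $B(0)(z,z')=h(z)h'(z')$, with $h>0$, $h'\geq0$ and $\int h'>0$;
\item $f_1(0)=\beta h$, with $\beta>0$.
\end{enumerate}
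For small $\eps>0$, let $v$ be the solution of
\[
v=f_0-f_1\log\eps+(A-\eps^2B\log\eps)v.
\]
Then the value of $v$ at the origin is $F(\eps,\log\eps)$, where $F(\eps,L)=\sum_{n\geq0}(-L)^nF_n(\eps)$. The $F_n$ are holomorphic in a fixed disc, and the series converges when $\eps$ and $\eps^2L$ are small. With $N=(1-A)^{-1}$ and $n\geq1$,
\begin{align}
F_n(\eps)&=\eps^{2n-2}\bigl[(NB)^{n-1}N(f_1+\eps^2BNf_0)\bigr](0)\label{eq:Fn}\\
&=\eps^{2n-2}\bigl(CC'^{\,n-1}+O(\eps)\bigr),\nonumber
\end{align}
where $C=\beta\,[N(0)h](0)>0$ and $C'=\int h'\,N(0)h>0$. In particular, $F(\eps,\log\eps)$ is not D-finite.
\end{thm}

\begin{proof}
By (i), $N=\sum_mA^m$ is holomorphic and bounded near $0$, and $N(0)h\geq h$. With $L=\log\eps$, the equation gives
\[
v=\sum_{n\geq0}(-L\eps^2NB)^nN(f_0-Lf_1).
\]
This yields the convergence and \eqref{eq:Fn}. At $\eps=0$, assumption (ii) gives $NBNh=C'Nh$, and the leading term follows from (iii). So the coefficient of $\eps^{2n-2}$ in $F$ has degree exactly $n$ in $L$. Lemma~\ref{lem:log} concludes the proof.
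\end{proof}

\section{The criterion for quadrant functionals}\label{sec:crit}

\subsection{Strategy of the proof}
Put $S_c(\eps)=\E[(\eps+T_c)^{-1}]$. The moments of $T_c$ are P-recursive if and only if $S_c$ is D-finite.

If \eqref{eq:additive} holds, then $\E[e^{zT_c}]$ is the product of an exponential and of two rescaled copies of $e^{z/2}I_0(z/2)$, the exponential moment function of the arcsine law. This product is D-finite, so the moments are P-recursive.

Assume now that \eqref{eq:additive} fails. Both sides of the equivalence are invariant under the symmetries of the square and under $c\mapsto pc+p'$ with $p\neq0$. Let $V$ be the function equal to $c_\sigma$ on the quadrant $\sigma$. We claim that it is enough to treat two cases:
\begin{enumerate}[label={\rm(\alph*)}]
\item $V=a\one_{x<0}+b\one_{y<0}-\kappa\one_\Omega$, with $a,b>0$ and $0<\kappa<a+b$;
\item $V=\one_{xy<0}$.
\end{enumerate}
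If the minimum and the maximum of $c$ are both attained more than once, then $c$ takes two values twice each, and we reach (b). Otherwise we may assume that $c_{++}=0$ is a strict minimum. Put $\kappa=c_{+-}+c_{-+}-c_{--}\neq0$. If $\kappa>0$ we are in case (a). If $\kappa<0$, then $c_{--}$ is a strict maximum. Replacing $c$ by $c_{--}-c$ and rotating by $\pi$ changes $\kappa$ into $-\kappa$, and we are again in case (a).

Take the Brownian motion with generator $\Delta$. By scaling and the Feynman--Kac formula, $S_c(\eps)=u(0)$ for $\eps>0$, where $u$ is the bounded solution of $(\eps-\Delta+V)u=1$. In both cases we compare $V$ with a potential $a\one_{x<0}+b\one_{y<0}$. We write $\mathcal R(\eps)$ for the resolvent of the latter. Its semigroup is a tensor product, so $\mathcal R$ is a convolution of one-dimensional resolvents.

\subsection{Case (a)}\label{sec:a}
We take $\gamma=0$, and write $k=\sqrt\zeta$ and $q=\sqrt{a+\zeta}$. Consider the inverse of $\zeta-\partial_x^2+a\one_{x<0}$ on $\R$. For $x,x'\leq0$, its kernel and its value on the constant function $1$ are
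\[
r_a(\zeta;x,x')=\frac{e^{-q|x-x'|}-e^{q(x+x')}}{2q}+\frac{e^{q(x+x')}}{q+k},\qquad
n_a(\zeta;x)=\frac{1-e^{qx}}{q^2}+\frac{e^{qx}}{kq}.
\]
Note that $1/(q+k)=(q-k)/a$. Thus $r_a$ has type $\frac12$ and $n_a$ has type $-\frac12$, and the coefficients of $\zeta^{\pm1/2}$ are $-e^{q(x+x')}/a$ and $e^{qx}/q$ respectively.

We have $u=\mathcal R1+\kappa\mathcal R(\one_\Omega u)$. So the restriction $v$ of $u$ to $\Omega$ satisfies
\[
v=n_a*n_b+\kappa\,(r_a*r_b)\,v.
\]
Lemma~\ref{lem:conv} gives $\kappa\,r_a*r_b=A-\eps^2B\log\eps$ and $n_a*n_b=f_0-f_1\log\eps$, with
\begin{equation}\label{eq:Bf}
\begin{aligned}
B(\eps)(z,z')&=\frac{\kappa}{\pi^2ab}\int_0^1\sqrt{s(1-s)}\;e_s(z)e_s(z')\,ds,\\
f_1(\eps)&=\frac1{\pi^2}\int_0^1\frac{e_s\,ds}{\sqrt{s(1-s)(a+s\eps)(b+(1-s)\eps)}},
\end{aligned}
\end{equation}
where
\[
e_s(x,y)=\exp\Bigl(x\sqrt{a+s\eps}+y\sqrt{b+(1-s)\eps}\Bigr).
\]
At $\eps=0$, every $e_s$ equals $h=e^{x\sqrt a+y\sqrt b}$. So assumptions (ii) and (iii) of Theorem~\ref{thm:tech} hold.

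The kernel $A(0)$ is the limit of $\kappa\,r_a*r_b$ as $\eps\to0^+$, so it is non-negative. Let $V_0=a\one_{x<0}+b\one_{y<0}$, which equals $a+b$ on $\Omega$ almost everywhere. Then
\[
(a+b)\,\mathcal R\one_\Omega(z)\leq\E_z\int_0^\infty V_0(\BM_s)\,e^{-\int_0^sV_0(\BM_{s'})ds'}ds\leq1.
\]
Hence $\|A(0)\|\leq\kappa/(a+b)<1$. By Theorem~\ref{thm:tech}, $S_c$ is not D-finite.

\subsection{Case (b)}
Here there are two quadrants without killing, and we split the solution into one part for each. Take $a=b=1$, so that $V_0=V+2\one_\Omega$ almost everywhere. Write $\check f(z)=f(-z)$. For $\eps>2$, a Neumann series gives a bounded solution of
\[
u_+=\mathcal R\bigl(\one_{-\Omega}+2\one_{-\Omega}\check u_+\bigr).
\]
It satisfies $(\eps-\Delta+V)u_+=\one_{-\Omega}+2\one_{-\Omega}\check u_+-2\one_\Omega u_+$. Adding the reflected equation gives $(\eps-\Delta+V)(u_++\check u_+)=1-V$. Therefore
\begin{equation}\label{eq:checker}
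(1+\eps)S_c(\eps)=1+2u_+(0).
\end{equation}

For $x,x'\leq0$, the one-dimensional resolvent between $x$ and $-x'$, and its integral over $x'$, are
\[
r(\zeta;x,x')=\frac{e^{qx+kx'}}{q+k}=(q-k)e^{qx+kx'},\qquad n(\zeta;x)=\frac{(q-k)e^{qx}}{k}.
\]
The restriction $v$ of $u_+$ to $\Omega$ satisfies $v=n*n+2(r*r)v$. We now take $\gamma^2=\frac34$. For the weighted norms, $r$ and $n$ have types $\frac12$ and $-\frac12$, with any $\delta<\frac14$. At $\zeta=0$ we have $r_1=-e^x(1-x')$ and $n_1=e^x$. So Lemma~\ref{lem:conv} gives assumptions (ii) and (iii) of Theorem~\ref{thm:tech}, with $h=e^{x+y}$ and $h'$ a positive multiple of $(1-x')(1-y')$.

It remains to bound the norm. For $\zeta=\eps/2+i\omega$ with $\eps>0$, we have
\[
\Re q\geq1,\qquad|q+k|^2\geq\gamma^2+|\omega|,\qquad|k+\gamma|^2\geq\gamma^2+|\omega|.
\]
The kernel $r*r$ is non-negative, so its norm is that of its image of $e^{\gamma(x+y)}$. Since $r$ maps $e^{\gamma x}$ to $e^{qx}/((q+k)(k+\gamma))$, we obtain
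\[
\|2\,r*r\|\leq\frac1\pi\int_\R\frac{d\omega}{(\gamma^2+|\omega|)^2}=\frac{8}{3\pi}<1.
\]
This proves assumption (i). For complex $\eps$, the kernel and the source term are dominated by their values at $\Re\eps$. So the Neumann series for $v$ is holomorphic for $\Re\eps>0$, and \eqref{eq:checker} holds for all $\eps>0$ with $v(0)$ in place of $u_+(0)$. By Theorem~\ref{thm:tech}, $S_c$ is not D-finite. The proof of Theorem~\ref{thm:crit} is complete. \qed

\subsection{A proof of Theorem~\ref{thm:length}}
(i) Let $m_n(\tau)$ be the $n$th moment of the quadrant time of a Brownian motion whose coordinates have correlation $\tau$. It is the integral over $[0,1]^n$ of the probability that $\BM_{s_1},\dots,\BM_{s_n}$ all lie in the quadrant. For distinct times, this is the probability that $n$ independent standard Gaussian pairs of correlation $\tau$ fall in a set which does not depend on $\tau$. Their joint density is holomorphic in $\tau$ for $|\Re\tau|<1$, with locally uniform integrable bounds. So all the $m_n$ are holomorphic in this strip.

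By Theorem~\ref{thm:crit}, $\sum_nm_n(\tau)z^n$ is not D-finite at $\tau=0$. By Lemma~\ref{lem:param}, the set $\mathcal E$ of $\tau\in(-1,1)$ for which it is D-finite is countable. If the correlation of the steps is not in $\mathcal E$, then $\Theta$ is not D-finite in $\lambda$. We conclude with Lemmas~\ref{lem:scaling} and~\ref{lem:param}.

(ii) Put $t=4/(4+\eps)$ and $a=(w^{-1}-1)(4+\eps)$. Let $\Delta$ be the discrete Laplacian on $\Z^2$. Conditioning on the first step gives $Z(t,w)=(4+\eps)u(0)$, where
\[
(\eps-\Delta+a\one_{\Z^2\setminus\N^2})\,u=1.
\]
Define $p_0,p$ in the unit disc by $p_0+p_0^{-1}=2+\zeta$ and $p+p^{-1}=2+a+\zeta$. For integers $i,j\leq0$, the analogues of $r_a$ and $n_a$ are
\begin{align*}
r(\zeta;i,j)&=\frac{p^{|i-j|}-p^{-i-j}}{p^{-1}-p}+\frac{p^{-i-j}}{p_0^{-1}-p},\\
n(\zeta;i)&=\frac1{\zeta+a}+\frac{a\,(p_0^{-1}-1)\,p^{-i}}{\zeta(\zeta+a)(p_0^{-1}-p)}.
\end{align*}
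Near $0$, the function $p_0^{-1}=1+\sqrt\zeta+O(\zeta)$ is holomorphic in $\sqrt\zeta$. So $r$ and $n$ have types $\frac12$ and $-\frac12$ for $\gamma=0$, holomorphically in $a$ near $4(w^{-1}-1)$. At $\zeta=0$ we have $r_1=-p^{-i-j}/(1-p)^2$ and $n_1=p^{-i}/(1-p)$.

Let $\Omega^\circ$ be the set of points with two negative coordinates. By \eqref{eq:idea}, the restriction $v$ of $u$ to $\Omega$ satisfies $v=n*n+a\,(r*r)(\one_{\Omega^\circ}v)$. As in Section~\ref{sec:a}, the operator on the right has norm at most $\frac12$. Since $a$ is holomorphic in $\eps$, Lemma~\ref{lem:conv} and Theorem~\ref{thm:tech} apply. Hence $Z(t,w)$ is not D-finite in $t$. \qed

\section{The quadrant time: transcendence over D-finite functions}\label{sec:BD}

We now prove Theorem~\ref{thm:BD}. By \eqref{eq:idea}, we are in case (a) with $a=b=\kappa=1$, and $S(\eps)=F(\eps,\log\eps)$ for small $\eps$.

\subsection{The density}
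The function $S$ is holomorphic off $[-1,0]$. It extends continuously to both sides of an interval $(-\delta,0)$, and $\eps S(\eps)\to0$ as $\eps\to0^+$. By Stieltjes inversion, $O$ has no atom at $0$, and on $(0,\delta)$ it has the density
\begin{equation}\label{eq:density}
\rho(\lambda)=\frac{F(-\lambda,\log\lambda-i\pi)-F(-\lambda,\log\lambda+i\pi)}{2\pi i}.
\end{equation}
Part (i) now follows from \eqref{eq:Fn}. With $h=e^{x+y}$, and with $A(0)$ the Green kernel of $-\Delta+\one_{x<0}+\one_{y<0}$ restricted to $\Omega$, the constants are
\begin{equation}\label{eq:constants}
C=\frac1\pi\sum_{m\geq0}[A(0)^mh](0),\qquad C'=\frac1{8\pi}\sum_{m\geq0}\int_\Omega h\,A(0)^mh.
\end{equation}
Both series converge geometrically, since $\|A(0)\|\leq\frac12$.

\subsection{An integral operator on $[0,1]$}
For part (ii) we study $F$ as a function of $L$ on the whole complex plane. We will show that it is meromorphic of slow growth but not rational.

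Let $\mm$ be the measure $\pi^{-2}\sqrt{s(1-s)}\,ds$ on $[0,1]$, with bilinear pairing $\langle\cdot,\cdot\rangle$. Put $Eg=\int e_s\,g(s)\,d\mm(s)$ and $(E^*f)(s)=\int_\Omega e_sf$. By \eqref{eq:Bf}, $B=EE^*$. Define
\[
K=\eps^2E^*NE,\qquad\chi(s)=[Ne_s](0),
\]
\[
\psi(s)=\frac{1}{s(1-s)\sqrt{(1+s\eps)(1+(1-s)\eps)}}+\eps^2[E^*Nf_0](s).
\]
The kernel of $K$ and the function $\chi$ are continuous, and $\psi\in L^1(\mm)$. All three are holomorphic in a disc $|\eps|<\eps_0$ on which $\|A\|<1$. They are invariant under $s\mapsto1-s$, by the symmetry exchanging $x$ and $y$. Since $E\psi=f_1+\eps^2BNf_0$, formula \eqref{eq:Fn} becomes $F_n=\langle\chi,K^{n-1}\psi\rangle$. Thus
\begin{equation}\label{eq:FK}
F(\eps,L)=F_0-L\langle\chi,(1+LK)^{-1}\psi\rangle.
\end{equation}
As $K$ is compact on $L^1(\mm)$, the analytic Fredholm theorem shows that $F(\eps,\log\eps)$ is meromorphic on the Riemann surface of the logarithm over $0<|\eps|<\eps_0$.

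For $0\leq\eps<\eps_0$, the kernel $A$ is real and symmetric. By Schur's test it has norm less than $1$ on $L^2(\Omega)$, so $N$ is positive definite. For $\eps>0$ the map $E$ is injective: restrict $Eg$ to $y=0$ and use the injectivity of the Laplace transform. Hence $K$ is positive and injective on $L^2(\mm)$, and it is of trace class by Mercer's theorem.

Let $\kappa_0\geq\kappa_1\geq\dots>0$ be its eigenvalues, with real orthonormal eigenfunctions $\phi_j$. These are continuous. As $\chi$ and $K\psi$ lie in $L^2(\mm)$, we get
\begin{equation}\label{eq:poles}
F(\eps,L)=F_0-LF_1+L^2\sum_{j\geq0}\frac{b_j}{1+L\kappa_j},\qquad\sum_j|b_j|<\infty,
\end{equation}
with $b_j=\langle\chi,\phi_j\rangle\langle\phi_j,K\psi\rangle$. So $F(\eps,\cdot)$ is meromorphic on $\C$, with real poles. Multiplying by $\prod_j(1+L\kappa_j)$ shows that it is a quotient of two entire functions of exponential type zero.

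\subsection{Infinitely many poles}
\begin{lem}\label{lem:cgo}
For $0<\eps<\eps_0$ and every non-zero polynomial $p$, we have $p(K)\chi\neq0$.
\end{lem}

\begin{proof}
Suppose that $p(K)\chi=0$. As $K$ is injective, we may assume $p(0)\neq0$. Then $\chi$ lies in the range of $K$, so $\chi(s)=\int_\Omega e_sg_1$ for a bounded function $g_1$. On the other hand, $N=1+\sum_{m\geq1}A^m$ gives $\chi(s)=1+\int_\Omega e_sg_2$ for an integrable function $g_2$. Hence
\[
\int_\Omega e_s\,(g_1-g_2)=1
\]
for $s\in[0,1]$. By analytic continuation this holds in the strip $0<\Re s<1$, where $|e_s|\leq e^{x+y}$. As $\Im s\to\infty$, the real parts of both square roots in $e_s$ tend to $+\infty$. So $e_s\to0$ away from the origin, and dominated convergence gives $0=1$.
\end{proof}

Let $U_j$ be the orthonormal polynomials of $\mm$. Up to normalization, they are the Chebyshev polynomials of the second kind in $2s-1$.

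\begin{lem}\label{lem:flat}
Fix $j$. For small $\eps>0$ the eigenvalue $\kappa_j$ is simple. With a suitable choice of sign, $\phi_j\to U_j$ uniformly as $\eps\to0^+$.
\end{lem}

\begin{proof}
The kernel of $K$ is $\eps^2\mathcal K(\eps;\eps s,\eps s')$, where
\[
\mathcal K(\eps;\zeta,\zeta')=\int_\Omega e(\eps,\zeta)\,N(\eps)\,e(\eps,\zeta'),\qquad e(\eps,\zeta)=e^{x\sqrt{1+\zeta}+y\sqrt{1+\eps-\zeta}}.
\]
The function $\mathcal K$ is holomorphic near the origin of $\C^3$. The determinant $\det\bigl(\mathcal K(\eps;\zeta_l,\zeta'_m)\bigr)_{0\leq l,m\leq j}$ is the product of the Vandermonde determinants in $\zeta$ and in $\zeta'$ and of a holomorphic function. The value of this function at the origin is the Gram determinant, with respect to $N(0)$, of the functions $\partial_\zeta^me(0,0)/m!$ for $m\leq j$. The $m$th of these is $e^{x+y}$ times a polynomial of degree exactly $m$. So they are linearly independent, and the Gram determinant is positive.

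It follows that the kernel of the exterior power $\eps^{-(j+1)(j+2)}\Lambda^{j+1}K$ converges uniformly to a positive multiple of $\det(U_l(s_m))\det(U_l(s'_m))$. This limit has rank one. So for small $\eps$ the top eigenvalue $\kappa_0\cdots\kappa_j$ of $\Lambda^{j+1}K$ is simple, which means that $\kappa_j>\kappa_{j+1}$. Moreover its eigenfunction $\det(\phi_l(s_m))$ converges uniformly, up to sign, to $\det(U_l(s_m))$. Integrating against $\phi_0(s_0)\cdots\phi_{j-1}(s_{j-1})$ gives the convergence of $\phi_j$, by induction on $j$.
\end{proof}

\begin{prop}\label{prop:nonrat}
The function $F(\eps,\cdot)$ is rational for at most countably many $\eps\in(0,\eps_0)$.
\end{prop}

\begin{proof}
Otherwise, for uncountably many $\eps$, the sequence $(F_n(\eps))_{n\geq1}$ satisfies a linear recurrence with constant coefficients, of one and the same order. Arguing with minors as in Lemma~\ref{lem:param}, we find a non-zero polynomial $p$, with coefficients holomorphic in $|\eps|<\eps_0$, such that $g=p(K)\chi$ satisfies
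\begin{equation}\label{eq:orth}
\langle g,K^n\psi\rangle=0\qquad\text{for all }n\geq0.
\end{equation}
The function $g$ is holomorphic in $\eps$ with values in $C[0,1]$. By Lemma~\ref{lem:cgo} it is not identically zero. So $g=\eps^m(g_0+O(\eps))$, where $g_0\neq0$ is invariant under $s\mapsto1-s$. There is thus an even index $j$ with $\langle g_0,U_j\rangle\neq0$.

As $\eps\to0$, the function $\psi$ tends to $1/(s(1-s))$ in $L^1(\mm)$. The pairing of this limit with $U_j$ is a non-zero multiple of
\[
\int_0^\pi\frac{\sin((j+1)\theta)}{\sin\theta}\,d\theta=\pi,
\]
since $j$ is even. By Lemma~\ref{lem:flat}, for small $\eps>0$ the eigenvalue $\kappa_j$ is simple and $\langle g,\phi_j\rangle\langle\phi_j,\psi\rangle\neq0$. The function $\langle g,(1+LK)^{-1}K\psi\rangle$ then has a pole at $L=-1/\kappa_j$. But it vanishes identically by \eqref{eq:orth}, a contradiction.
\end{proof}

\subsection{Conclusion: proof of Theorem~\ref{thm:BD}\,(ii)}
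Suppose that $\sum_{l=0}^dg_lS^l=0$ on some open set, where the $g_l$ are D-finite and not all zero. Continue this relation to a punctured disc around $0$ which contains no singularity of the $g_l$. It then holds on the whole Riemann surface of the logarithm over that disc. By Proposition~\ref{prop:nonrat}, we can fix a small $\eps>0$ at which the $g_l$ do not all vanish and $F(\eps,\cdot)$ is not rational. Put
\[
\Phi(\nu)=F(\eps,\log\eps+2\pi i\nu).
\]

After $n$ turns around $0$, the function $S$ takes the value $\Phi(n)$ at $\eps$. The monodromy of a D-finite function is given by a constant invertible matrix, so the value of each $g_l$ after $n$ turns is an exponential polynomial in $n$. We obtain a relation
\begin{equation}\label{eq:exp}
\sum_me^{\theta_m\nu}\,\Pi_m\bigl(\nu,\Phi(\nu)\bigr)=0\qquad(\nu\in\Z).
\end{equation}
The sum is finite and non-empty, the numbers $e^{\theta_m}$ are distinct, and the $\Pi_m$ are non-zero polynomials. Multiplying by $e^{i\theta\nu}$ for a suitable real $\theta$, we may assume that $|\Im\theta_m|<\pi$ for all $m$.

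Clear the denominators of $\Phi$ using \eqref{eq:poles}. The left-hand side of \eqref{eq:exp} becomes an entire function of exponential type, whose type on the imaginary axis is less than $\pi$. It vanishes on $\Z$, so it vanishes identically by Carlson's theorem \cite[Ch.~9]{Boas}.

The functions $e^{\theta_m\nu}$ are linearly independent over the entire functions of exponential type zero. Indeed, the Borel transform of a non-zero term $e^{\theta_m\nu}f(\nu)$, with $f$ of type zero, is singular exactly at $\theta_m$ \cite[Ch.~5]{Boas}. Hence $\Pi_m(\nu,\Phi(\nu))=0$ identically, for each $m$. So $\Phi$ is algebraic and meromorphic on $\C$, and therefore rational. This contradicts the choice of $\eps$.

For the density, \eqref{eq:density} shows that the continuations of $\rho$ to the point $\lambda=-\eps$ take the values $\bigl(\Phi(n)-\Phi(n+1)\bigr)/(2\pi i)$. The same argument shows that $\Phi(\nu)-\Phi(\nu+1)$ is rational. All the poles of $\Phi$ lie on the imaginary axis, so none of them cancels in this difference. Thus $\Phi$ has finitely many poles, and it is rational by \eqref{eq:poles}. This is again a contradiction. \qed

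\end{document}
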